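\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\e}{\bm{e}}
\newcommand{\y}{\bm{y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{I}}

\begin{document}

\title{Interconnected Contests for a Weighted Majority}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two players, each with a network of spillovers, divide their budgets across battlefields, and a single prize goes to the player who carries a weighted majority. We show that if the weights are integers no larger than $w$ and the Tullock exponent is at most $1/w$, then a pure strategy equilibrium exists and its outcome is unique. This holds for any number of battlefields and for all quotas, budgets and networks. The bound $1/w$ is sharp, even without spillovers. The proof rests on a log-concavity theorem for the tails of weighted sums of Bernoulli variables. We characterize the equilibrium in terms of centrality and pivotality. For exponents above $1/2$, unweighted quota rules are the only winning rules that guarantee a pure equilibrium. Finally, when effort has a linear cost, we determine for every winning rule the exact range of exponents that guarantees one.
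\end{abstract}

\newpage
\section{Introduction}

We consider two players who spread resources over a set of battlefields and compete for a single prize, which goes to the player whose victories carry enough weight. A presidential campaign under the Electoral College is the leading example. As in \citet{DGZ}, each player has a network through which effort on one battlefield also counts on others. In that paper a player collects the value of every battlefield won, and the majority objective is left as an open problem. We take up three questions. When does a contest for a weighted majority have an equilibrium in pure strategies, and what does it look like? Which winning rules guarantee such an equilibrium? What changes when the players also decide how much to spend?

A majority objective makes battlefields complements. A group of small states may be worth little unless all of them are won, so returns to effort on the group can be increasing even though returns on each state are decreasing. Payoffs are not concave, and an allocation that satisfies the first-order conditions need not be a best response. One might expect the problem to get worse as the number of battlefields grows, since more of them must then be won together.

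Our main result is that the number of battlefields plays no role. Suppose that the values of the battlefields are integers no larger than $w$, and that each battle is a Tullock contest with exponent $\gamma$. If $\gamma\le 1/w$, then a pure equilibrium exists for all quotas, budgets and networks, and its outcome is unique. If $\gamma>1/w$, then existence can fail even when there are no spillovers. The reason for the positive result is that the probability of reaching the quota is log-concave in the $w$-th powers of the odds of winning the battles.

Log-concavity also makes the first-order conditions sufficient. In an interior equilibrium the odds of winning a battlefield depend only on the ratio of the budgets and on the ratio of its Katz--Bonacich centralities in the two networks. The values and the quota determine how much is spent on each battlefield, through the probability that it is pivotal. When the networks coincide, they have no effect on who wins. The existence argument extends to many players and to spillovers that are complements.

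We next allow arbitrary monotone winning rules. For $1/2<\gamma\le1$, a pure equilibrium exists on all networks if and only if the rule counts victories without weighting them. Simple majority is thus the only rule with this property that treats the players alike. In the last part of the paper effort has a linear cost. For every rule, a pure equilibrium is then guaranteed if and only if $\gamma\le 1/r$, where $r$ is the size of the largest minimal winning set of either player. A sufficiently dispersed common shock to the battles restores the bound $1/w$.

Contests on many battlefields go back to \citet{Borel}, and there is a long tradition of using them to study campaigns.\footnote{See \citet{BramsDavis}, \citet{Snyder} and \citet{Stromberg}. For a survey, see \citet{KR}.} For weighted majorities with $\gamma=1$ and no spillovers, \citet{Lake} and \citet{DM} identify the candidate equilibrium, in which spending is proportional to pivotality. The closest work to ours is \citet{KLZ}. They prove log-concavity, existence and uniqueness for simple majority without spillovers, and they show by example that a weighted majority may have no pure equilibrium. Our log-concavity theorem reduces to theirs under simple majority, and it gives the sharp condition for every bound on the weights. With linear costs, \citet{KP} and \citet{KL} study identical battlefields, and \citet{FKL} obtain sharp bounds on $\gamma$ when prizes depend on the number of victories. Our bound $1/r$ agrees with theirs for simple majority and unanimity, and it covers all monotone rules and all networks. The expression of equilibrium odds through centralities is due to \citet{DGZ}, for additive payoffs.\footnote{Our proof of log-concavity borrows three ideas from other fields. Eigenvalues are bounded through sums of influences, as in the work on spectral independence and fractional log-concavity of \citet{ALO} and \citet{AASV}. Conditional distributions are compared by repeatedly ``folding'' two independent copies, a device of \citet{BG} and \citet{Gandolfi}. The configurations left at the end are controlled by the ordering argument of \citet{Lambert}.}

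Section~\ref{sec:model} presents the model. Section~\ref{sec:eq} contains the results on existence, uniqueness and characterization. Section~\ref{sec:design} considers the choice of the winning rule, and Section~\ref{sec:cost} considers costly effort. Section~\ref{sec:end} concludes. The remaining proofs are in the Appendix.

\section{Model}
\label{sec:model}

There are two players, $1$ and $2$, and a set of battlefields $B=\{1,\ldots,m\}$. Player $i$ has a budget $b_i>0$ and chooses efforts $\e_i\in\mathbb{R}^B_{\ge0}$ with $\sum_k e_i^k=b_i$. The network of player $i$ is a non-negative matrix $\bm\rho_i=(\rho_i^{k,l})_{k,l\in B}$, and the \emph{effective efforts} of $i$ are
\[
\y_i=(\I+\bm\rho_i^T)\e_i .
\]
We allow diagonal entries: a loop $\rho_i^{k,k}>0$ is a local advantage, such as the partisan lean of a state. Battles are decided independently, and player $i$ wins battlefield $k$ with probability
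\[
p_i^k=\frac{(y_i^k)^\gamma}{(y_1^k)^\gamma+(y_2^k)^\gamma},\qquad \gamma\in(0,1].
\]
This probability is $1/2$ if $y_1^k=y_2^k=0$.

A \emph{winning rule} is a family $\W_1$ of subsets of $B$ that contains $B$, does not contain $\emptyset$, and is closed under taking supersets. Player $1$ gets the prize if the set of battlefields she wins is in $\W_1$. Otherwise player $2$ gets it, so the winning sets of player $2$ are $\W_2=\{S:B\setminus S\notin\W_1\}$. We write $S+k$ and $S-k$ for $S\cup\{k\}$ and $S\setminus\{k\}$. Battlefield $k$ is \emph{pivotal} at $S\subseteq B-k$ if $S\notin\W_1$ and $S+k\in\W_1$. We assume that every battlefield is pivotal at some set.\footnote{The existence results do not need this assumption, since payoffs do not depend on the outcome of a battle that is never pivotal.}

The rule is \emph{weighted} if there are positive integer values $v^k$ and an integer quota $q$ such that
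\[
\W_1=\{S\subseteq B: v(S)\ge q\},\qquad\text{where } v(S)=\sum_{k\in S}v^k .
\]
Then $\W_2$ is weighted too, with the same values and quota $v(B)-q+1$. If all values can be taken equal to $1$, we speak of an \emph{unweighted quota rule}.

The payoff of player $i$ is her probability $F_i(\e_1,\e_2)$ of getting the prize. By an equilibrium we mean a Nash equilibrium in pure strategies. Let $\pi^k$ be the probability that the outcomes of the other battles make $k$ pivotal. Adapting the terminology of \citet{KLZ}, we call $\sigma^k=p_1^kp_2^k\pi^k$ the \emph{salience} of $k$. When effective efforts are positive,
\begin{equation}
\label{eq:marginal}
\frac{\partial F_i}{\partial y_i^k}=\frac{\gamma\sigma^k}{y_i^k}.
\end{equation}
We write $s^k=\sigma^k/\sum_l\sigma^l$ for the share of $k$ in total salience.

\section{Equilibrium under weighted majority}
\label{sec:eq}

We begin with an example that shows how unequal values can destroy equilibrium.

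\begin{example}
\label{ex:states}
Two large states and many small ones
\end{example}

Let $w\ge2$. Two battlefields have value $w$, another $2w-1$ have value $1$, and the quota is $2w$, a bare majority of the total value. A player needs both large battlefields, or one large and $w$ small ones. There are no spillovers.

In any equilibrium $e_i^k=b_is^k$ (Lemma~\ref{lem:diag} in the appendix). Player $1$ therefore wins each battle with probability $t=b_1^\gamma/(b_1^\gamma+b_2^\gamma)$. Suppose her budget is small, so that $t$ is close to $0$. She wins at least $w$ small battlefields with probability $Q(t)=Kt^w+O(t^{w+1})$, where $K=\binom{2w-1}{w}$. Her payoff is
\[
t^2+2t(1-t)Q(t)=t^2+2Kt^{w+1}+O(t^{w+2}).
\]
The pivot probabilities add up to $2t+O(t^2)$ over the large battlefields and to $2t(1-t)Q'(t)$ over the small ones. So her spending on the small battlefields is $wKt^{w-1}(1+O(t))$ times her spending on the large ones. If she moves it to the two large battlefields in equal parts, her payoff becomes
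\[
t^2+2\gamma wKt^{w+1}+O(t^{w+2}).
\]
When $\gamma>1/w$ and $t$ is small this deviation is profitable, and there is no equilibrium. \hfill$\Box$

\medskip
In the example $w$ small battlefields act jointly as one large battlefield with exponent $\gamma w$. Our main result says that no combination of values, quota and networks produces a stronger complementarity.

\begin{theorem}
\label{th:main}
Let $w$ be a positive integer.
\begin{enumerate}[(i)]
\item Let $\gamma\le1/w$. For every weighted rule with values at most $w$, and for all budgets and networks, an equilibrium exists. All equilibria give the same payoffs and the same probabilities of winning each battlefield. If $\gamma<1/w$, then equilibrium effective efforts are positive and unique.
\item Let $\gamma>1/w$. There are a weighted majority rule with values at most $w$ and budgets for which the contest without spillovers has no equilibrium.
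\end{enumerate}
\end{theorem}

Part (ii) is Example~\ref{ex:states}. Part (i) is derived in the appendix from the following property of the winning probability.

\begin{theorem}
\label{th:lc}
Consider a weighted rule with values at most $w$, and let $\gamma\le1/w$. For any positive $\y_{-i}$, the function $\log F_i$ is strictly concave in $\y_i$ on $\mathbb{R}^B_{>0}$.
\end{theorem}

The curvature of $\log F_i$ depends on how much we learn about the other battles from the fact that a given battle is pivotal. This fact places their total value in a short interval. The next lemma says that a small shift of the interval has a bounded total effect on the conditional winning probabilities, however many battles there are. It is an integer counterpart of the monotonicity theorem of \citet{Efron}. We write $x^+=\max(x,0)$.

\begin{lemma}
\label{lem:shift}
Let $(X_j)_{j\in R}$ be finitely many independent Bernoulli variables, and let $V=\sum_j v^jX_j$ with $v^j\in\{1,\ldots,w\}$. Let $J=[\alpha,\beta]$ and $J'=[\alpha',\beta']$ each contain $V$ with positive probability. If $L\ge w-1$ is an integer with $\alpha-\alpha'\le L$ and $\beta-\beta'\le L$, then
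\[
\sum_{j\in R}\big(\E[X_j\mid V\in J]-\E[X_j\mid V\in J']\big)^+\le L .
\]
\end{lemma}

The lemma is proved in the appendix.

\begin{proof}[Proof of Theorem~\ref{th:lc}]
Both players face weighted rules, so take $i=1$. Let $X_k$ indicate that she wins battlefield $k$, and write $p_k=p_1^k$. We work with the log-odds $\xi_k=\gamma\log(y_1^k/y_2^k)$. Let $G=\log F_1$, let $H$ be its Hessian in $\bm\xi$, and let
\[
G_k=\frac{\partial G}{\partial\xi_k}=\frac{p_k(1-p_k)\pi^k}{F_1}>0,\qquad D=\operatorname{diag}(G_k).
\]
The Hessian of $G$ in $\y_1$ has entries $(\gamma^2H-\gamma D)_{kl}/(y_1^ky_1^l)$. It suffices to show that $wD-H$ is positive definite. The matrix $D^{-1}H$ is similar to the symmetric matrix $D^{-1/2}HD^{-1/2}$, so we must show that each of its eigenvalues $\lambda$ is less than $w$.

Let $\bm\theta$ be a real eigenvector, and let $\partial_\theta$ denote the derivative in direction $\bm\theta$. The eigenvalue equation says that $\partial_\theta\log G_k=\lambda\theta_k$ for all $k$. For any event $P$ of positive probability,
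\[
\partial_\theta\log\Pr(P)=\sum_j\theta_j\big(\E[X_j\mid P]-p_j\big).
\]
Let $P_k$ be the event that $k$ is pivotal and $P_0$ the event that player $1$ gets the prize. Then
\begin{equation}
\label{eq:eigen}
\lambda\theta_k=\theta_k(1-2p_k)+\sum_{j\in B}\theta_j\big(\E[X_j\mid P_k]-\E[X_j\mid P_0]\big).
\end{equation}
Note that $\E[X_k\mid P_k]=p_k$. There are two cases.

\smallskip
\emph{Case 1: the nonzero entries of $\bm\theta$ have the same sign.} We may assume that $\bm\theta\ge\bm0$. Let $\theta_k>0$ be its largest entry, and let $R=B-k$. In the notation of Lemma~\ref{lem:shift}, $P_k$ is the event $V\in[q-v^k,q-1]$. Given $X_k=a$, the event $P_0$ is $V\in[q-av^k,v(B)]$. The lemma applies with $L=w-1$. Averaging over the law of $X_k$ given $P_0$, we get
\[
\sum_{j\ne k}\big(\E[X_j\mid P_k]-\E[X_j\mid P_0]\big)^+\le w-1 .
\]
So \eqref{eq:eigen} gives $\lambda\theta_k\le\theta_k(1-p_k)+\theta_k(w-1)<w\theta_k$.

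\smallskip
\emph{Case 2: $\bm\theta$ has entries of both signs.} Let $\theta_k>0$ be the largest entry and $\theta_l<0$ the smallest, and let $R=B-k-l$. Put
\[
u_k=\E[X_k\mid P_l],\qquad u_l=\E[X_l\mid P_k],\qquad \delta_j=\E[X_j\mid P_k]-\E[X_j\mid P_l]\quad(j\in R).
\]
Subtracting equation \eqref{eq:eigen} for $l$ from the one for $k$ yields
\begin{equation}
\label{eq:diff}
\lambda(\theta_k+|\theta_l|)=\theta_k(1-p_k-u_k)+|\theta_l|(1-p_l-u_l)+\sum_{j\in R}\theta_j\delta_j .
\end{equation}
Given $X_l=a$, the event $P_k$ is $V\in J$, and given $X_k=a'$, the event $P_l$ is $V\in J'$, where
\[
J=[q-v^k-av^l,\;q-1-av^l],\qquad J'=[q-v^l-a'v^k,\;q-1-a'v^k].
\]
The differences of the endpoints are
\[
\alpha-\alpha'=(1-a)v^l-(1-a')v^k,\qquad \beta-\beta'=a'v^k-av^l .
\]
Both are at most $w-1$ if $a'=0$, and at most $w$ if $a'=1$. So Lemma~\ref{lem:shift} applies with $L=w-1+a'$. Average over $a$, drawn from the law of $X_l$ given $P_k$, and over $a'$, drawn independently from the law of $X_k$ given $P_l$. Since $x^+$ is convex,
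\[
\sum_{j\in R}\delta_j^+\le w-1+u_k .
\]
Exchanging $k$ and $l$ gives $\sum_{j\in R}(-\delta_j)^+\le w-1+u_l$. Moreover, $\theta_j\delta_j\le\theta_k\delta_j^++|\theta_l|(-\delta_j)^+$. When these bounds are inserted in \eqref{eq:diff}, the terms $u_k$ and $u_l$ cancel:
\[
\lambda(\theta_k+|\theta_l|)\le\theta_k(w-p_k)+|\theta_l|(w-p_l)<w(\theta_k+|\theta_l|).\qedhere
\]
\end{proof}

We can now characterize the equilibrium. The symbol $\oslash$ denotes entry-wise division, and an equilibrium is \emph{interior} if all efforts are positive. When $\gamma<1/w$ the next result covers every equilibrium, including those in which a player reaches some battlefields only through spillovers.

\begin{theorem}
\label{th:char}
Consider a weighted rule with values at most $w$, and let $\gamma\le1/w$. A strategy profile with positive effective efforts is an equilibrium if and only if, for each player $i$, the vector $\bm\mu_i=b_i\,\bm s\oslash\y_i$ satisfies
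\begin{equation}
\label{eq:kkt}
(\I+\bm\rho_i)\bm\mu_i\le\bm1,\quad\text{with equality at every $k$ such that $e_i^k>0$.}
\end{equation}
In that case
\begin{equation}
\label{eq:odds}
\frac{p_1^k}{p_2^k}=\left(\frac{b_1\mu_2^k}{b_2\mu_1^k}\right)^{\gamma}\quad\text{for all }k\in B.
\end{equation}
Suppose in addition that the matrices $\I+\bm\rho_i$ are non-singular. An interior equilibrium exists if and only if the vectors
\begin{equation}
\label{eq:interior}
\bm\mu_i=(\I+\bm\rho_i)^{-1}\bm1,\qquad \e_i=b_i(\I+\bm\rho_i^T)^{-1}(\bm s\oslash\bm\mu_i)
\end{equation}
are positive, where $\bm s$ is computed from the probabilities in \eqref{eq:odds}. It is then given by \eqref{eq:interior}.
\end{theorem}

\begin{proof}
Against positive $\y_{-i}$, the payoff $F_i$ is continuous in $\e_i$, and it is log-concave by Theorem~\ref{th:lc}. So the Kuhn--Tucker conditions are necessary and sufficient for a best response. By \eqref{eq:marginal}, the gradient of $F_i$ in $\e_i$ is a positive multiple of $(\I+\bm\rho_i)\bm\mu_i$. The conditions say that $\e_i$ is supported on the largest entries of this vector. Since $\e_i^T(\I+\bm\rho_i)\bm\mu_i=\y_i^T\bm\mu_i=b_i$, these entries must equal $1$. This is \eqref{eq:kkt}. Equation \eqref{eq:odds} follows from $\y_i=b_i\,\bm s\oslash\bm\mu_i$.

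In an interior equilibrium \eqref{eq:kkt} holds with equality, which gives \eqref{eq:interior}. Conversely, suppose the vectors in \eqref{eq:interior} are positive. Then $\bm1^T\e_i=b_i\bm\mu_i^T(\bm s\oslash\bm\mu_i)=b_i$, so the efforts are feasible. They generate the probabilities \eqref{eq:odds}, and they satisfy \eqref{eq:kkt}.
\end{proof}

The vector $\bm\mu_i$ in \eqref{eq:interior} is the Katz--Bonacich centrality that appears in \citet{DGZ}. It depends on neither the values nor the quota. Hence a reapportionment that leaves the equilibrium interior can move spending between battlefields, but it does not change the odds on any of them. Without spillovers \eqref{eq:interior} becomes $e_i^k=b_i\pi^k/\sum_l\pi^l$, the allocation of \citet{Lake} and \citet{DM}. This allocation is therefore an equilibrium for all budgets and all weighted rules with values at most $w$ exactly when $\gamma\le1/w$.

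The network invariance that \citet{DGZ} find for additive payoffs also holds here, whether or not the equilibrium is interior.

\begin{proposition}
Consider a weighted rule with values at most $w$, and let $\gamma\le1/w$. If $\bm\rho_1=\bm\rho_2=\bm\rho$, then in equilibrium $p_i^k=b_i^\gamma/(b_1^\gamma+b_2^\gamma)$ for all $k$. Payoffs do not depend on $\bm\rho$.
\end{proposition}

\begin{proof}
Compute $\bm s$ from the stated probabilities. Let $\hat\e$ maximize $\sum_ks^k\log\hat y^k$ over the unit simplex, where $\hat\y=(\I+\bm\rho^T)\hat\e$. Then $\hat\y$ is positive, and $(\I+\bm\rho)(\bm s\oslash\hat\y)\le\bm1$ with equality on the support of $\hat\e$. The profile $\e_i=b_i\hat\e$ generates the stated probabilities and satisfies \eqref{eq:kkt}, so it is an equilibrium. By Theorem~\ref{th:main}, every equilibrium has the same probabilities.
\end{proof}

Theorem~\ref{th:lc} concerns the choice of a single player, so it has consequences beyond our model.

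\begin{proposition}
\label{pr:many}
Suppose that $n\ge2$ players choose $\e_i$ from non-empty compact convex subsets of Euclidean space, and that each $y_i^k$ is a positive, continuous and concave function of $\e_i$. Player $i$ wins battlefield $k$ with probability $(y_i^k)^{\gamma_k}/\sum_j(y_j^k)^{\gamma_k}$, independently across battlefields. She maximizes the probability of reaching her own quota, under her own integer values between $1$ and $w$. If $0<\gamma_k\le1/w$ for all $k$, then an equilibrium exists.
\end{proposition}

\begin{proof}
By Theorem~\ref{th:lc} with $\gamma=1/w$, the logarithm of a player's payoff is a concave and non-decreasing function of the $w$-th powers of her odds. Given the efforts of the others, these powers are proportional to $(y_i^k)^{\gamma_kw}$, which is concave in $\e_i$. So payoffs are continuous, and quasi-concave in own strategies. The existence theorem of \citet{Debreu} applies.
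\end{proof}

The proposition allows efforts on neighbouring battlefields to be complements, as in $y_i^k=\eta+e_i^k+\sum_l\rho_i^{l,k}\sqrt{e_i^ke_i^l}$ with a head start $\eta>0$.

\section{Rule design}
\label{sec:design}

Suppose now that a designer can choose any winning rule, and wants an equilibrium to exist whatever the networks and budgets turn out to be. We first isolate the obstacle behind Example~\ref{ex:states}.

Call a set $T$ of at least two battlefields a \emph{substitute block} for $k\notin T$ if there are a player $i$ and a set $C\subseteq B\setminus(T+k)$ such that, for all $S\subseteq T+k$,
\[
C\cup S\in\W_i\quad\Longleftrightarrow\quad k\in S\ \text{ or }\ T\subseteq S .
\]

\begin{proposition}
\label{pr:block}
If the rule has a substitute block $T$ with $\gamma|T|>1$, then there are networks consisting only of loops for which the contest with equal budgets has no equilibrium.
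\end{proposition}

\begin{proof}
Take any $\bm p\in(0,1)^B$. By Lemma~\ref{lem:diag} we can choose loops such that the only candidate for equilibrium gives player $i$ the probabilities $\bm p$, with efforts proportional to salience. Let her move all her effort from $T$ to $k$. She then loses $T$, and her odds at $k$ are multiplied by $(1+\sum_{l\in T}\sigma^l/\sigma^k)^\gamma$. The resulting change in payoff extends to a continuous function on the part of $[0,1]^B$ where $\sigma^k>0$.

Evaluate this function at the point with probability $1$ on $C$, $1/2$ at $k$, $t$ on $T$, and $0$ elsewhere. With $n=|T|$, we have $\sigma^k=(1-t^n)/4$ and $\sigma^l=t^n(1-t)/2$ for $l\in T$. The payoff changes from $\frac12+\frac12t^n$ to $\frac12+\frac12\gamma nt^n+o(t^n)$, an increase when $t$ is small. By continuity the deviation is also profitable at nearby points of $(0,1)^B$.
\end{proof}

\begin{example}
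\label{ex:college}
The Electoral College
\end{example}

Take the 2024 apportionment, treat every jurisdiction as winner-take-all, and let $q=270$. California has $54$ votes. So do the seven jurisdictions with three votes, the seven with four votes, and New Mexico, taken together. A set $C$ with $216$ votes can be formed from other states, with values $40,30,28,19,19,17,16,16,15,10,6$. Hence California has a substitute block of size $15$. An equilibrium exists for all networks and budgets if $\gamma\le1/54$, and no such guarantee holds if $\gamma>1/15$. \hfill$\Box$

\medskip
Substitute blocks turn out to be very hard to avoid.

\begin{theorem}
\label{th:may}
Let $1/2<\gamma\le1$. For any winning rule, the following are equivalent.
\begin{enumerate}[(i)]
\item An equilibrium exists for all networks and budgets.
\item An equilibrium exists for equal budgets and all networks consisting only of loops.
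\item The rule is an unweighted quota rule.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{th:main} with $w=1$ shows that (iii) implies (i), and (i) implies (ii). Assume (ii). By Proposition~\ref{pr:block} there is no substitute block. Below, ``winning'' refers to $\W_1$.

First we obtain an exchange property. Let $S$ be a minimal winning set, let $S'$ be winning, and let $k\in S\setminus S'$. Then $S-k+j$ is winning for some $j\in S'\setminus S$. To see this, take a minimal $T\subseteq S'\setminus S$ such that $(S-k)\cup T$ is winning. It is non-empty, and if $|T|\ge2$ it is a substitute block for $k$.

Second, all minimal winning sets have the same size. Let $S'$ be one of them. Among the winning sets of smallest size, choose $S$ to minimize $|S\setminus S'|$. The exchange property forces $S\subseteq S'$, so $S=S'$.

Third, suppose that $C+k$ is winning and $C+l$ is not, for some $k,l\notin C$. Since $l$ is pivotal at some set, it belongs to a minimal winning set. Choose such a set $S$ to minimize $|S\setminus(C+k)|$. An element of $S$ outside $C+k+l$ could be exchanged for an element of $C+k$. The new set would be minimal, by the second step, and would still contain $l$. Hence $S\subseteq C+k+l$, and $k\in S$ because $C+l$ is not winning. Exchanging $l$, we find $j\in C\setminus S$ such that $S-l+j$ is winning.

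Put $S_0=S-k-l$. Then $S_0+k+l$ and $S_0+k+j$ are winning, while $S_0+k$ and $S_0+j+l\subseteq C+l$ are not. Thus, when player $1$ holds exactly $S_0$ outside $\{j,k,l\}$, player $2$ gets the prize if and only if she wins $k$ or wins both $j$ and $l$. So $\{j,l\}$ is a substitute block, a contradiction.

It follows that swapping one battlefield for another never changes whether a set is winning. Hence only the size of the set matters.
\end{proof}

If the rule must treat the players alike, so that $\W_1=\W_2$, then (iii) leaves only simple majority with an odd number of battlefields. The characterization of majority rule by \citet{May} imposes equal treatment of the voters as an axiom. Here equal treatment of the battlefields follows from the existence of equilibrium. The restriction $\gamma>1/2$ cannot be dropped, by Theorem~\ref{th:main} with $w=2$.

\section{Endogenous budgets}
\label{sec:cost}

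We now replace budgets by the linear costs of \citet{DGZ}. Player $i$ chooses any $\e_i\in\mathbb{R}^B_{\ge0}$ and receives
\[
F_i(\e_1,\e_2)-c_i\sum_{k\in B}e_i^k,\qquad c_i>0 .
\]
A player can now scale all her efforts at once, so the relevant complementarity is that of an entire winning set. Let $r$ be the largest size of a minimal member of $\W_1$ or of $\W_2$.

\begin{theorem}
\label{th:cost}
Take any winning rule. The contest with linear costs has an equilibrium for all networks and costs if and only if $\gamma\le1/r$. All equilibria of a given contest have the same probabilities of getting the prize, the same payoffs, and the same total efforts
\begin{equation}
\label{eq:total}
\sum_{k\in B}e_i^k=\frac{\gamma}{c_i}\sum_{k\in B}p_1^kp_2^k\pi^k .
\end{equation}
\end{theorem}

\begin{proof}
Fix a player $i$ and positive effective efforts. Write $p_k=p_i^k$, and regard $F_i$ as a function of her log-odds. Let $S$ be the random set of battlefields she wins, and define
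\[
K=\{k\in S: S\in\W_i,\ S-k\notin\W_i\},\qquad K'=\{k\notin S: S\notin\W_i,\ S+k\in\W_i\}.
\]
We claim that, for every direction $\bm\theta$,
\begin{equation}
\label{eq:squares}
\partial_\theta^2F_i=\E\Big(\sum_{k\in K}\theta_k(1-p_k)\Big)^2-\E\Big(\sum_{k\in K'}\theta_kp_k\Big)^2 .
\end{equation}
Since $\Pr(k\in K)=p_k\pi^k$ and $\Pr(k\in K')=(1-p_k)\pi^k$, the coefficient of $\theta_k^2$ is $(1-2p_k)\sigma^k$ on both sides. For $k\ne l$, let $\Delta\in\{-1,0,1\}$ be the mixed second difference of the indicator of $\W_i$ in battles $k$ and $l$, given the other outcomes. The mixed derivative of $F_i$ is $p_k(1-p_k)p_l(1-p_l)\E\Delta$. By monotonicity of the rule,
\[
\Pr(k,l\in K)=p_kp_l\Pr(\Delta=1),\qquad \Pr(k,l\in K')=(1-p_k)(1-p_l)\Pr(\Delta=-1).
\]
This proves \eqref{eq:squares}.

The set $K$ is empty if $S$ loses, and otherwise it lies in every minimal winning subset of $S$. So $|K|\le r$, and the Cauchy--Schwarz inequality gives $\partial_\theta^2F_i\le r\sum_k\theta_k^2\sigma^k$. The gradient of $F_i$ in the log-odds is $(\sigma^k)_{k\in B}$. Changing variables as in the proof of Theorem~\ref{th:lc}, we find that $F_i$ is concave in $\y_i$ when $\gamma r\le1$. Existence follows from Lemma~\ref{lem:exist} in the appendix.

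Conversely, let $T$ be a minimal member of $\W_i$ with $\gamma|T|>1$. With probability $t$ on $T$ and $0$ elsewhere,
\[
F_i-\gamma\sum_k\sigma^k=t^{|T|}\big(1-\gamma|T|(1-t)\big),
\]
which is negative for small $t$. By continuity the left side is negative at some $\bm p\in(0,1)^B$. By Lemma~\ref{lem:diag}, with equal costs and suitable loops it is the payoff of $i$ in the only candidate for equilibrium. Zero effort does better, so there is no equilibrium.

Finally, take any equilibrium. Salience is zero wherever some effective effort is zero. This is clear if only one of them is zero, and a battlefield where both are zero can be won at negligible cost, so it has $\pi^k=0$. The first-order condition for multiplying $\e_i$ by a scalar is therefore \eqref{eq:total}. In particular, the two players incur equal costs. Equilibria are the saddle points of $F_1-c_1\bm1^T\e_1+c_2\bm1^T\e_2$, so they are interchangeable. Hence the common cost is the same in all equilibria, and $F_1$ equals the saddle value.
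\end{proof}

Under simple majority $r=(m+1)/2$, so the bound tightens as battlefields are added. It can be relaxed if the battles share a source of uncertainty, such as a national swing. Suppose that, after efforts are chosen, all effective efforts of player $1$ are multiplied by a positive random variable $Z$. Battles are independent given $Z$.

\begin{proposition}
\label{pr:shock}
Suppose that $Z$ and $1/Z$ both have concave distribution functions on $(0,\infty)$, as when $\Pr(Z\le z)=z/(1+z)$. Consider a weighted rule with values at most $w$, and let $\gamma\le1/w$. Then the contest with linear costs has an equilibrium for any number of battlefields and all networks and costs.
\end{proposition}

\begin{proof}
Fix a positive $\y_2$, and let $\Phi(\y)$ be the probability that player $1$ gets the prize with positive effective efforts $\y$ and no shock. Along every ray, $\Phi$ increases continuously and strictly from $0$ to $1$. For $u\in(0,1)$, define $\phi_u(\y)>0$ by $\Phi(\y/\phi_u(\y))=u$. The function $\phi_u$ is homogeneous of degree one, and $\{\phi_u\ge1\}=\{\Phi\ge u\}$ is convex by Theorem~\ref{th:lc}. So $\phi_u$ is concave. It follows that
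\[
\E\,\Phi(Z\y)=\int_0^1\Pr\big(1/Z\le\phi_u(\y)\big)\,du
\]
is concave in $\y$. The same argument applies to player $2$, with $Z$ and $1/Z$ exchanged. Now apply Lemma~\ref{lem:exist}.
\end{proof}

\section{Concluding Remarks}
\label{sec:end}

We have studied interconnected contests in which victories matter only through a winning rule. With fixed budgets and integer values at most $w$, an exponent of at most $1/w$ guarantees a pure equilibrium with a unique outcome, and no larger exponent does. For exponents above $1/2$, the guarantee holds only for unweighted quota rules. With linear costs, the exact threshold for every rule is the reciprocal of the size of its largest minimal winning set.

Two questions remain open. The bound $1/w$ is exact for the class of rules with values at most $w$, but a particular rule may tolerate a larger exponent. For the Electoral College we have located the threshold only between $1/54$ and $1/15$. Also, above the threshold some contests still have pure equilibria and others do not. We have not determined which ones do, nor what mixed equilibria look like in the rest.

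\newpage
\appendix
\section{Appendix}

\subsection{Conditioning on a weighted sum}

We prove Lemma~\ref{lem:shift} through two auxiliary results. The first uses the argument of \citet{Lambert}.

\begin{lemma}
\label{lem:zero}
Consider a finite list of nonzero integers in $[-w,w]$ with sum $d$. If no non-empty sublist has sum zero, then at most $\max(d,w-1)$ terms are positive.
\end{lemma}

\begin{proof}
Start from $0$ and add the terms one at a time. Choose a positive term when the current sum is below $d$, and a negative term when it is above $d$. Such a term is available, since the unused terms add up to $d$ minus the current sum. The current sum cannot equal $d$ while terms remain, and no partial sum is repeated, because either event would give a sublist with sum zero.

Negative terms are added only at sums of at least $d+1$, so every partial sum is at least $\min(0,d+1-w)$. Positive terms are thus added at distinct integers between $\min(0,d+1-w)$ and $d-1$. There are $\max(d,w-1)$ such integers.
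\end{proof}

\begin{lemma}
\label{lem:fold}
Let $N$ be a finite set and $\bm v\in\{1,\ldots,w\}^N$. Let $L\ge w-1$ be an integer, and let $\kappa\le L$ and $h$ be real numbers. If $\bm\varepsilon$ is uniformly distributed on the non-empty set
\[
\mathcal{S}=\{\bm\varepsilon\in\{-1,1\}^N: |\bm v^T\bm\varepsilon-\kappa|\le h\},
\]
then $\sum_{j\in N}(\E\varepsilon_j)^+\le L$.
\end{lemma}

\begin{proof}
We use induction on $|N|$. Suppose first that $\mathcal{S}$ has a single element $\bm\varepsilon$, which covers the case $N=\emptyset$. Let $d=\bm v^T\bm\varepsilon$. We must bound the number of positive terms in the list $(v^j\varepsilon_j)_{j\in N}$. No non-empty sublist has a sum $t$ weakly between $0$ and $d-\kappa$. Otherwise $|d-2t-\kappa|\le|d-\kappa|$, and reversing the signs on that sublist would give a second element of $\mathcal{S}$. If $d\le L$, Lemma~\ref{lem:zero} gives the bound. If $d>L$, append $d-L$ terms equal to $-1$. The new list has sum $L$. It has no non-empty sublist with sum zero, since $d-L\le d-\kappa$. So Lemma~\ref{lem:zero} gives the bound again.

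Suppose now that $|\mathcal{S}|\ge2$. Draw $(\bm\varepsilon,\bm\varepsilon')$ uniformly from the ordered pairs of distinct elements of $\mathcal{S}$, and put
\[
\bm u=\tfrac12(\bm\varepsilon+\bm\varepsilon'),\qquad \bm z=\tfrac12(\bm\varepsilon-\bm\varepsilon').
\]
Both $\bm\varepsilon$ and $\bm\varepsilon'$ are uniform on $\mathcal{S}$, so $\E\bm u=\E\bm\varepsilon$. Condition on $\bm z$, and let $N'=\{j:z_j=0\}$. This is a proper subset of $N$, and $\bm u$ vanishes outside it. On $N'$, the vector $\bm u$ is uniform over the sign vectors for which both $\bm u+\bm z$ and $\bm u-\bm z$ lie in $\mathcal{S}$. These are exactly the sign vectors with
\[
|\bm v^T\bm u-\kappa|\le h-|\bm v^T\bm z| .
\]
The centre $\kappa$ is unchanged, so the induction hypothesis gives $\sum_j(\E[u_j\mid\bm z])^+\le L$. Averaging over $\bm z$ and using the convexity of $x^+$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
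Draw $\bm X$ from the law conditional on $V\in J$ and, independently, $\bm X'$ from the law conditional on $V\in J'$. Condition on the vector $\bm X+\bm X'$. All feasible pairs with this sum are equally likely, because the unconditional law is a product measure.

Let $N=\{j:X_j+X_j'=1\}$ and $\tau=\bm v^T(\bm X+\bm X')$. The difference $\bm\varepsilon=\bm X-\bm X'$ vanishes outside $N$. On $N$ it is uniform over the sign vectors with $(\tau+\bm v^T\bm\varepsilon)/2\in J$ and $(\tau-\bm v^T\bm\varepsilon)/2\in J'$. These conditions say that $\bm v^T\bm\varepsilon\in[d_1,d_2]$, where
\[
d_1=\max(2\alpha-\tau,\ \tau-2\beta'),\qquad d_2=\min(2\beta-\tau,\ \tau-2\alpha').
\]
If $d_1=2\alpha-\tau$, then $d_1+d_2\le2(\alpha-\alpha')$. Otherwise $d_1+d_2\le2(\beta-\beta')$. In both cases the centre of $[d_1,d_2]$ is at most $L$. Apply Lemma~\ref{lem:fold} and average over $\bm X+\bm X'$.
\end{proof}

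\subsection{Equilibrium: existence and uniqueness}

Payoffs are discontinuous where a battlefield receives no effective effort. As in \citet{DGZ}, we handle this by truncation.

\begin{lemma}
\label{lem:exist}
Consider the contest with budgets, or the contest with linear costs, with or without a common shock. If each payoff is quasi-concave in own efforts whenever all efforts are positive, then an equilibrium exists.
\end{lemma}

\begin{proof}
Equilibria are the saddle points of $U$, where $U=F_1$ with budgets and $U=F_1-c_1\bm1^T\e_1+c_2\bm1^T\e_2$ with costs. With costs we may impose $e_i^k\le1/c_i$, since any other strategy is worse than zero effort.

For small $\delta>0$, require all efforts to be at least $\delta$. Strategy sets are then compact and convex, and payoffs are continuous and quasi-concave in own strategies. So there is an equilibrium $\e^\delta$ \citep{Debreu}. Along a sequence $\delta\to0$ we have $\e^\delta\to\e$ and $U(\e^\delta)\to u$.

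If $\e_1'$ is positive, then $U(\e_1',\e_2^\delta)\le U(\e^\delta)$ for small $\delta$, and $U$ is continuous at $(\e_1',\e_2)$. Hence $U(\e_1',\e_2)\le u$. An arbitrary $\e_1'$ is a limit of positive strategies. Along this approximation, for each value of the shock, $p_1^k$ converges to its value at $(\e_1',\e_2)$. The only exceptions are battlefields with no effective effort at $(\e_1',\e_2)$, where the limit is $1$. The rule is monotone, so again $U(\e_1',\e_2)\le u$. By symmetry $U(\e_1,\e_2')\ge u$ for all $\e_2'$. Therefore $U(\e)=u$, and $\e$ is a saddle point.
\end{proof}

Given a profile, let $B^+$ be the set of battlefields where both effective efforts are positive. Let $A_i$ be the set where only that of player $i$ is positive, and $A_0$ the set where neither is.

\begin{lemma}
\label{lem:dev}
Take any winning rule and an equilibrium of the contest with budgets. For each player $i$:
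\begin{enumerate}[(i)]
\item $0<F_i<1$;
\item for $S\subseteq B^+$, we have $S\cup A_i\in\W_i$ if and only if $S\cup A_i\cup A_0\in\W_i$;
\item if $S\subseteq B^+$ and $T\subseteq A_{-i}$ satisfy $S\cup A_i\notin\W_i$ and $S\cup A_i\cup A_0\cup T\in\W_i$, then $\gamma|T|\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Spreading the budget evenly gives either player a positive payoff, which proves (i). Now let player $i$ multiply her efforts by $1-\delta$ and spread the remaining $\delta b_i$ evenly. She wins $A_i\cup A_0$ for sure. She wins each battle in $A_{-i}$ with probability of order $\delta^\gamma$, and her probabilities on $B^+$ change by $O(\delta)$.

If (ii) failed, her payoff would jump up, because in equilibrium she loses all of $A_0$ with positive probability. Given (ii), the hypothesis of (iii) provides a new way to get the prize: winning exactly $S$ in $B^+$, and all of $T$. This has probability of order $\delta^{\gamma|T|}$, against a loss of $O(\delta)$. So $\gamma|T|\ge1$.
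\end{proof}

\begin{lemma}
\label{lem:boundary}
Under the assumptions of Theorem~\ref{th:main}(i), every equilibrium has $A_0=\emptyset$ and $\pi^k>0$ for all $k\in B^+$. If $\gamma<1/w$, then $B^+=B$.
\end{lemma}

\begin{proof}
The claims hold if $B^+=B$, so suppose otherwise. Every battlefield is pivotal at some set, so there is $S\subseteq B^+$ with $S\notin\W_1$ and $S\cup(B\setminus B^+)\in\W_1$. We may assume that $S\cup A_1\notin\W_1$. If this fails, the corresponding statements hold for player $2$ and the set $B^+\setminus S$, and we exchange the players.

Among the sets $S\subseteq B^+$ with $S\cup A_1\notin\W_1$, let $S^*$ have the largest value, and put $d=q-v(S^*\cup A_1)\ge1$. Then $v(A_0\cup A_2)\ge d$. By Lemma~\ref{lem:dev}(i) and (ii), $B^+\cup A_1\in\W_1$. So there is $l\in B^+\setminus S^*$, and the choice of $S^*$ gives $d\le v^l\le w$ for every such $l$.

Since values are at least $1$, some $T\subseteq A_2$ with $|T|\le(d-v(A_0))^+$ has $v(A_0\cup T)\ge d$. By Lemma~\ref{lem:dev}(iii), $|T|\ge1/\gamma\ge w$. This forces $\gamma=1/w$, $d=w$ and $A_0=\emptyset$.

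It follows that, for every $l\in B^+\setminus S^*$, the set $(S^*+l)\cup A_1$ has value exactly $q$. Player $1$ wins exactly this set with positive probability, and each of its members is then pivotal. The sets $S^*+l$ cover $B^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Effective efforts are linear in efforts, so existence follows from Theorem~\ref{th:lc} and Lemma~\ref{lem:exist}.

Let $(\e_1,\e_2)$ and $(\e_1',\e_2')$ be equilibria. The game is constant-sum, so $(\e_1',\e_2)$ is an equilibrium too, and all three have the same positive payoffs. Let $R$ be the set of battlefields with $y_2^k>0$ and $y_1^k+y_1'^k>0$. Keep $\e_2$ fixed and move along the segment from $\e_1$ to $\e_1'$. By Lemma~\ref{lem:boundary}, $A_0$ is empty at both ends. Hence each battle outside $R$ has the same sure winner along the whole segment, and $F_1$ is continuous on the segment.

Fixing these outcomes leaves a weighted rule on $R$. Every $k\in R$ lies in $B^+$ at one end of the segment, so by Lemma~\ref{lem:boundary} it is pivotal at some set under this rule. Theorem~\ref{th:lc} therefore applies to it. If $\y_1$ and $\y_1'$ differed on $R$, the midpoint of the segment would be strictly better for player $1$ than its ends. So $y_1^k=y_1'^k$ whenever $y_2^k>0$, and the profiles $(\e_1,\e_2)$ and $(\e_1',\e_2)$ give the same probabilities on all battlefields. The same argument for player $2$ connects $(\e_1',\e_2)$ with $(\e_1',\e_2')$.

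If $\gamma<1/w$, all effective efforts are positive by Lemma~\ref{lem:boundary}, and the argument shows that they are unique.
\end{proof}

\subsection{Networks of loops}

\begin{lemma}
\label{lem:diag}
Take any winning rule, and suppose that $\bm\rho_1$ and $\bm\rho_2$ are diagonal. In every equilibrium all efforts are positive. They satisfy $e_i^k=b_is^k$ in the contest with budgets, and $e_i^k=\gamma\sigma^k/c_i$ in the contest with linear costs. With equal budgets or equal costs, for every $\bm p\in(0,1)^B$ there are loops such that any equilibrium has $(p_1^k)_{k\in B}=\bm p$.
\end{lemma}

\begin{proof}
Suppose that $l\in A_i$. Player $i$ can halve $e_i^l$ without changing any probability. With linear costs this is profitable. With budgets, Lemma~\ref{lem:dev}(i) and (ii) imply that some $k\in B^+$ has $\pi^k>0$, and it is profitable to spend the saving on $k$. So $A_1=A_2=\emptyset$.

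A battlefield in $A_0$ would now be pivotal with positive probability, and an arbitrarily small effort would win it for sure. So $A_0=\emptyset$ as well, and all efforts are positive. The formulas are the first-order conditions obtained from \eqref{eq:marginal}. With equal budgets or equal costs they give $\e_1=\e_2$, and hence
\[
\frac{p_1^k}{p_2^k}=\left(\frac{1+\rho_1^{k,k}}{1+\rho_2^{k,k}}\right)^{\gamma}.
\]
The right side can be given any positive value.
\end{proof}

\end{document}
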